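\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{observation}{Observation}

\newcommand{\mb}{\mathbf}
\newcommand{\Sg}{\Sigma_{g,1}}
\newcommand{\MCG}{\mathfrak{MC}(\Sigma_{g,1})}
\newcommand{\Pt}{\mathfrak{Pt}(\Sigma_{g,1})}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Extending Nielsen's Embedding]
{Extending Nielsen's Embedding to the Mapping Class Groupoid by Whitehead Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mapping class group of a surface with one boundary component embeds in the automorphism group of a free group. Andersen, Bene and Penner extended this embedding explicitly to the groupoid of Whitehead moves on fatgraphs, treating six types of move in turn. We give a simpler proof of their theorem, in which loops in the fatgraph replace the arcs dual to it. A single exchange of edges in a maximal tree then yields one closed formula for all nontrivial moves, and this formula sends each generator to a word of length at most three. The same exchange recovers the original six formulae. We also determine the kernel and the image of the extension.
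\end{abstract}

\maketitle

\section{Introduction}

Let $\Sg$ be a compact oriented surface of genus $g\geq 1$ with connected nonempty boundary. Fix $p\in\partial\Sg$ and write $\pi_1=\pi_1(\Sg,p)$. The mapping class group $MC(\Sg)$, taken relative to the boundary, acts faithfully on this free group. Each isomorphism of $\pi_1$ with $F_{2g}=\langle s_1,\dots,s_{2g}\rangle$ thus gives a copy of \emph{Nielsen's embedding} $MC(\Sg)\to\Aut(F_{2g})$.

Mapping classes are also the closed paths in the mapping class groupoid $\MCG$, which is generated by Whitehead moves on trivalent bordered fatgraphs. The main theorem of Andersen, Bene and Penner \cite[Section 3]{abp} states that Nielsen's embedding has a canonical extension
\[
\widehat N\colon\MCG\to\Aut(F_{2g}),
\]
whose value on a move is explicitly calculable and has one of six forms, according to the order in which the boundary cycle passes through the four surrounding sectors. Their proof selects a ``greedy'' maximal tree and considers the arcs dual to the remaining edges. These are shown to be a basis of $\pi_1$ by the vertex relations, an induction over the tree and the Hopfian property. The six cases are then inspected separately. In three of them the answer involves a dual arc which may still have to be expanded in the basis; Bene \cite{bene} describes this expansion as a product over the leaves of a subtree.

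In this paper (in Theorem \ref{thm:main}), we prove the theorem with the same tree, but with its usual basis of loops. A loop is written in this basis by erasing its tree edges, so dual arcs, vertex relations, the induction and the Hopfian property all drop out, and nothing is left to expand. The case analysis is replaced by one question: along which edge does the boundary cycle first reach the later of the two new vertices? The answer (Lemma \ref{lem:exchange}) gives a closed formula for $\widehat N$ on a move, from which the six forms are read off. It shows moreover that every Whitehead move is sent to a Whitehead automorphism, up to a signed permutation of the generators.

Our extension differs from that of \cite{abp} by a change of basis at each fatgraph, and the original formulae follow from the same lemma (see Section \ref{sec:dual}). For completeness, we show that the kernel and image admit the descriptions found in \cite{abp} (in Propositions \ref{prop:kernel} and \ref{prop:image}). The argument for the kernel is adapted from that paper. For the image, a cup product takes the place of the normal form for chord diagrams and the result on products of commutators used there.

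Several ingredients are borrowed. The greedy tree is from \cite{abp}; it is the tree of first entrances of a walk, as in \cite{aldous,broder}. Bene \cite{polygon} observed, using the local nature of the greedy algorithm, that a move replaces at most one generating arc, and Lemma \ref{lem:exchange} is a precise form of this remark. Our convention for the direction of a move comes from \cite{bene}, which also develops a dual version of chord diagrams for use with the symplectic representation. That exchanging one edge of a maximal tree induces a Whitehead automorphism is classical; see \cite{hoare,cv} and \cite[Section 3]{wade}. Our contribution is to bring this last idea to bear on the greedy tree. Whatever we use from these sources is proved below.

\section{Marked Bordered Fatgraphs}\label{sec:defns}

This section only recalls the standard setting. A \emph{fatgraph} is a finite connected graph with a cyclic ordering of the oriented edges pointing to each vertex. Write $\sigma(\mb e)$ for the successor of an oriented edge $\mb e$ in this ordering, $\bar{\mb e}$ for its reverse, and $e$ for the underlying edge. The \emph{boundary cycles} are the closed edge paths in which each $\mb e$ is followed by $\overline{\sigma(\mb e)}$, and such a consecutive pair is a \emph{sector}.

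A fatgraph $G$ is \emph{bordered} if it has a single boundary cycle and all its vertices have valence at least three, apart from one univalent \emph{root} $*$. The \emph{tail} $\mb t$ is the oriented edge leaving the root. The boundary cycle
\[
\partial_G=\mb t\cdots\bar{\mb t}
\]
lists each oriented edge once and so defines a linear order $<$ on them. The earlier orientation of an edge is called \emph{preferred}. Isomorphisms preserve $<$, so isomorphic bordered fatgraphs can be identified without ambiguity. The letters $G,G'$ will always denote bordered fatgraphs of Euler characteristic $1-2g$ which are trivalent away from the root. No edge of $G$ is a loop, since a loop at a trivalent vertex gives a boundary cycle of length one.

The \emph{Whitehead move} $W\colon G\to G'$ on an edge $e\neq t$ collapses $e$ and expands the resulting four-valent vertex in the other way, creating an edge $e'$. Thus $G/e=G'/e'$. We obtain $\partial_G$ from $\partial_{G/e}$ by inserting $e$ into two opposite sectors of the four-valent vertex, and $\partial_{G'}$ by inserting $e'$ into the other two. In particular, the edges common to $G$ and $G'$ keep their order and their preferred orientations.

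A \emph{marking} of $G$ is an isotopy class of embeddings $f\colon G\hookrightarrow\Sg$ as a spine, compatible with the cyclic orderings and meeting the boundary only in $f(*)=p$. The isomorphism $f_*\colon\pi_1(G,*)\to\pi_1$ takes $\partial_G$ to the class $\zeta$ of the suitably oriented boundary. The group $MC(\Sg)$ acts simply transitively on the markings of $G$. A move carries $f$ to the marking $f'$ of $G'$ which induces the same marking of $G/e$. Hence, if $\gamma'$ is a closed edge path at the root of $G'$, and $\gamma$ is the path in $G$ obtained by erasing $e'$ and inserting $e$ where needed, then
\begin{equation}\label{eq:marking}
f_*(\gamma)=f'_*(\gamma').
\end{equation}

\begin{definition}
The \emph{mapping class groupoid} $\MCG$ consists of the sequences of Whitehead moves, composed from left to right, modulo the involutivity, commutativity and pentagon relations. These relations return every marking to itself, and the \emph{Ptolemy groupoid} $\Pt$ is defined in the same way with marked fatgraphs. A closed sequence of moves at $G$ \emph{represents} $\varphi\in MC(\Sg)$ with respect to $f$ if it carries $f$ to $\varphi\circ f$.
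\end{definition}

Two classical results underlie the subject; both are recalled in \cite[Section 1]{kpt}.
\begin{itemize}
\item[(A)] The map $\varphi\mapsto\varphi_*$ is an isomorphism of $MC(\Sg)$ onto the stabilizer of $\zeta$ in $\Aut(\pi_1)$ (Dehn--Nielsen; see \cite{zvc}).
\item[(B)] There is exactly one morphism of $\Pt$ from any marked fatgraph to any other \cite{penner,penner04}. Thus a marking of $G$ identifies the group of closed paths at $G$ in $\MCG$ with $MC(\Sg)$.
\end{itemize}
They give the extension problem its meaning, but our proofs use them only for the kernel and the image.

\section{Loops and the Greedy Tree}\label{sec:main}

\begin{definition}
The \emph{entrance} of a vertex $v\neq *$ is the first oriented edge of $\partial_G$ which points to $v$. Each entrance starts at a vertex reached earlier, so the entrances form a maximal tree directed away from the root, the \emph{greedy tree} $T_G$. The other $2g$ edges, with their preferred orientations, are the \emph{generators} $\mb x_1<\dots<\mb x_{2g}$ of $G$.
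\end{definition}

An entrance is always preferred, since $\partial_G$ cannot leave a vertex before reaching it.

We \emph{read} an edge path $\gamma$ as a word $r_G(\gamma)\in F_{2g}$ by erasing the edges of $T_G$ and writing $s_n$ for $\mb x_n$ and $s_n^{-1}$ for $\bar{\mb x}_n$. As for any maximal tree in a graph \cite[Proposition 1A.2]{hatcher}, this gives an isomorphism $r_G\colon\pi_1(G,*)\to F_{2g}$. The element $r_G^{-1}(s_n)$ is the loop which runs out through the tree, along $\mb x_n$, and back through the tree. For a marking $f$ and a move $W\colon(G,f)\to(G',f')$, put
\[
\beta_{G,f}=f_*\circ r_G^{-1}\colon F_{2g}\to\pi_1,
\qquad
\widehat N(W)=\beta_{G,f}^{-1}\circ\beta_{G',f'}.
\]

\begin{lemma}\label{lem:functor}
This defines a representation $\widehat N\colon\MCG\to\Aut(F_{2g})$. For every marked fatgraph $(G,f)$, its value on a closed sequence of moves representing $\varphi$ is $\beta_{G,f}^{-1}\,\varphi_*\,\beta_{G,f}$.
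\end{lemma}

\begin{proof}
By \eqref{eq:marking}, $f_*^{-1}f'_*$ does not depend on $f$, so neither does $\widehat N(W)$. Along a sequence of moves from $(G,f)$ to $(G',f')$, the product of the values telescopes to $\beta_{G,f}^{-1}\beta_{G',f'}$. It is therefore trivial on the relations, and the last claim follows from $\beta_{G,\varphi\circ f}=\varphi_*\beta_{G,f}$.
\end{proof}

\subsection{The value of $\widehat N(W)$}

Let $W\colon G\to G'$ replace $e$ by $e'$. Let $\mb a_1<\mb a_2<\mb a_3<\mb a_4$ be the oriented edges pointing to the four-valent vertex of $G/e$, where two of them may be reverses of each other. The sector beginning with $\mb a_n$ is called \emph{sector $n$}. We say that $W$ is \emph{forward} if it is $e$, rather than $e'$, which is inserted into sector 1. Exactly one of $W$ and $W^{-1}$ is forward, so it suffices to treat forward moves.

Write the cyclic ordering as $(\mb a_1,\mb a_k,\mb a_l,\mb a_m)$. The six possibilities for $(1\,k\,l\,m)$ are the six essential cases. For a forward move, sector 1 avoids $e'$. Hence in $G'$ the edges $\mb a_1,\mb a_k$ point to one endpoint $u$ of $e'$, and $\mb a_l,\mb a_m$ point to the other endpoint $w$.

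\begin{lemma}\label{lem:exchange}
If $W$ is forward, then $e\in T_G$, and $T_{G'}$ is obtained from $T_G$ by exchanging $e$ for the entrance of $w$. This entrance runs along $e'$ if $k=2$ and is $\mb a_2$ otherwise.
\end{lemma}

\begin{proof}
The vertices not involved in the move keep their entrances. In $G$, both endpoints of $e$ are reached in sector 1, one along $\mb a_1$ and the other along $e$. In $G'$, sector 1 meets only $u$, whose entrance is $\mb a_1$. The three visits to $w$ therefore occur in sectors 2, 3 and 4. In sector 2, the boundary cycle arrives along $\mb a_2$, and it has to cross $e'$ to reach $w$ exactly when $\mb a_2$ points to $u$.
\end{proof}

Let $\mb e'$ be the preferred orientation of $e'$, and let the generator $\mb x'_n$ of $G'$ run from the vertex $y_n$ to the vertex $z_n$. For a vertex $y$ of $G'$, set $\eps(y)=1$ if the path in $T_{G'}$ from the root to $y$ contains $w$, and $\eps(y)=0$ otherwise.

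\begin{theorem}\label{thm:main}
The representation
\[
\widehat N\colon\MCG\to\Aut(F_{2g})
\]
extends Nielsen's embedding at every basepoint. Its value on a forward move $W\colon G\to G'$ is the identity if $k=2$. If $k\neq2$, then $\mb a_2=\mb x_i$ and $\mb e'=\mb x'_j$ for some $i\leq j$, and
\begin{equation}\label{eq:main}
\widehat N(W)(s_n)=s_i^{\eps(y_n)}\,c_n\,s_i^{-\eps(z_n)},
\qquad
c_n=\begin{cases}
s_{n+1},& i\leq n<j,\\
1,& n=j,\\
s_n,&\text{otherwise.}
\end{cases}
\end{equation}
In the six essential cases, this specializes as follows:
\[
\begin{array}{c|c|l}
\text{type}&(1\,k\,l\,m)&\widehat N(W)\\ \hline
1&(1\,2\,3\,4)&\text{the identity}\\
2&(1\,2\,4\,3)&\text{the identity}\\
3&(1\,4\,3\,2)&\text{\eqref{eq:main} with } j=i \text{ and } s_i\mapsto s_i\\
4&(1\,3\,4\,2)&\text{\eqref{eq:main} with } j=i \text{ and } s_i\mapsto s_i\\
5&(1\,3\,2\,4)&\text{\eqref{eq:main} with } s_j\mapsto s_i^{-1}\\
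6&(1\,4\,2\,3)&\text{\eqref{eq:main} with } s_j\mapsto s_i
\end{array}
\]
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{lem:functor}. Since $e\in T_G$, equation \eqref{eq:marking} shows that $\widehat N(W)(s_n)$ is found by taking the loop of $\mb x'_n$ in $G'$ and reading it with $r_G$, ignoring $e'$. If $k=2$, the two fatgraphs have the same generators by Lemma \ref{lem:exchange}, and we read $s_n$.

If $k\neq2$, then $T_{G'}$ is $T_G$ with $e$ exchanged for $a_2$. The two trees have equally many edges, so $a_2\notin T_G$. Being an entrance in $G'$, $\mb a_2$ is preferred, and hence it is a generator $\mb x_i$ of $G$. The generators of $G'$ arise by deleting $\mb x_i$ and inserting $\mb e'$, at a position $j\geq i$ because $\mb a_2<\mb e'$. Thus $\mb x'_n$ reads as $c_n$. The only edge of $T_{G'}$ which $r_G$ does not erase is $\mb a_2$, the entrance of $w$, so the tree path from the root to $y$ reads as $s_i^{\eps(y)}$. This proves \eqref{eq:main}.

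For the table, note that $\partial_{G'}$ crosses $e'$ from $u$ to $w$ in sector $k$, and from $w$ to $u$ in sector $m$. As $u$ is reached before $w$, we have $\eps(u)=0$ and $\eps(w)=1$, so $s_j\mapsto s_i^{\sgn(k-m)}$. If $m=2$, then $\mb e'$ immediately follows $\mb a_2$, so $j=i$.
\end{proof}

This completes the proof of the main theorem. We assign a move and its inverse the same type, and record three observations.

\begin{observation}
Formula \eqref{eq:main} is a signed permutation of the generators followed by a Whitehead automorphism with multiplier $s_i$. The latter fixes $s_i$ and takes each other $s_n$ to one of $s_n$, $s_is_n$, $s_ns_i^{-1}$, $s_is_ns_i^{-1}$. It is inverted by inverting the multiplier, so every move, forward or not, sends each generator to a word of length at most three in at most two generators. In particular, the Fox Jacobian of $\widehat N(W)$, which gives the extension of the Magnus representation, has at most two nonzero entries in each row.
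\end{observation}

\begin{observation}
Type 3 is local, as it is in \cite{abp}. Here $\bar{\mb a}_2$ and $\bar{\mb a}_3$ end sectors 3 and 4, so neither is preferred. Since also $e'\notin T_{G'}$, no entrance starts at $w$. Thus $\eps$ vanishes away from $w$, the edge $\mb a_3$ is a generator $\mb x_h$, and $\widehat N(W)$ is the elementary automorphism $s_h\mapsto s_hs_i^{-1}$.
\end{observation}

\begin{observation}
For an example in genus one, the move on $e$ takes
\[
\partial_G=\mb t\,\mb e\,\mb c\,\mb x_1\bar{\mb e}\,\mb x_2\bar{\mb c}\,\bar{\mb x}_1\bar{\mb x}_2\bar{\mb t}
\quad\text{to}\quad
\partial_{G'}=\mb t\,\mb c\,\mb x_1\mb x_2\bar{\mb c}\,\mb e'\bar{\mb x}_1\bar{\mb x}_2\bar{\mb e}'\bar{\mb t}.
\]
It has type 5 with $\mb a_2=\mb x_1$. The new generators are $\mb x_2$, which leaves $w$, and $\mb e'$, which points to $w$. We get $s_1\mapsto s_1s_2$ and $s_2\mapsto s_1^{-1}$, which indeed fixes $s_1s_2s_1^{-1}s_2^{-1}$.
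\end{observation}

\subsection{Comparison with dual arcs}\label{sec:dual}

This subsection is not used elsewhere. Slide the basepoint off the tail along the boundary; this does not affect the action of $MC(\Sg)$. The arcs $\mb x^*$ dual to the oriented edges $\mb x$ of a marked fatgraph triangulate $\Sg$ with one vertex. They therefore present $\pi_1$, with a relation $\mb x^*\mb y^*\mb z^*=1$ for each trivalent vertex $(\mb x,\mb y,\mb z)$. Solving each relation for the entrance, from the leaves of $T_G$ towards the root, shows that $\mb x_1^*,\dots,\mb x_{2g}^*$ is a basis. The extension of \cite{abp} results from using this basis in place of $\beta_{G,f}$ in Lemma \ref{lem:functor}.

By Lemma \ref{lem:exchange}, this basis is unchanged in types 1 and 2. In the other types, $\mb a_2^*$ is deleted from position $i$, and the relation at $w$ shows that the element inserted at position $j$ is
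\[
(\mb e')^*=(\mb a_l^*\,\mb a_m^*)^{\sgn(k-m)}.
\]
In types 3, 4, 5 and 6, this is $\mb a_3^*\mb a_2^*$, $\mb a_4^*\mb a_2^*$, $\bar{\mb a}_4^*\bar{\mb a}_2^*$ and $\mb a_2^*\mb a_3^*$ respectively. These are the four nontrivial formulae $\mb b\mb c$, $\bar{\mb b}\mb c$, $\mb c\bar{\mb b}$ and $\mb b\bar{\mb c}$ of \cite{abp}.

\section{Boundary words and the kernel of $\widehat N$}\label{sec:kernel}

Define the \emph{boundary word} of $G$ to be
\[
\omega_G=r_G(\partial_G)=\beta_{G,f}^{-1}(\zeta).
\]
A \emph{rose} is a bordered fatgraph consisting of a tail and $2g$ loops at one vertex. Collapsing all of $T_G$ except the tail gives a rose $R_G$ with boundary cycle $\mb t\,\omega_G\,\bar{\mb t}$, where $s_n$ stands for $\mb x_n$. In a boundary cycle, an edge is followed by its reverse only at a univalent vertex, so this spelling of $\omega_G$ is reduced. Since the boundary cycle determines $\sigma$, the element $\omega_G\in F_{2g}$ determines $R_G$.

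Call $G$ \emph{linear} if $\partial_G$ visits every vertex before it visits any vertex twice. These are the linear chord diagrams of \cite{abp}. Every rose is $R_G$ for exactly one linear $G$. Indeed, let its cyclic ordering be $(\mb t,\mb h_{4g},\dots,\mb h_1)$. Then $T_G$ must be a path $*,v_1,\dots,v_{4g-1}$, with $\mb h_n$ pointing to $v_n$ for $n<4g$ and $\mb h_{4g}$ pointing to $v_{4g-1}$. The cyclic orderings are those which make $\partial_G$ run along the whole path and then leave by $\bar{\mb h}_{4g}$.

The next lemma is the branch reduction algorithm of \cite{abp}.

\begin{lemma}\label{lem:linear}
Every $G$ can be made linear by moves of types 1 and 2.
\end{lemma}

\begin{proof}
Let $S$ be the longest initial segment of $\partial_G$ with no repeated vertex. If $G$ is not linear, let $\mb e$ be the entrance of the first vertex reached outside $S$. It starts at a vertex $y$ of $S$. After its first visit to $y$, the boundary cycle proceeds to a vertex of $S$, by maximality of $S$ if $y$ is its last vertex. So for the move $W\colon G\to G'$ on $e$, sector 1 avoids $e$, and $W^{-1}$ is forward. The edge $e$ created by $W^{-1}$ lies in $T_G$, so the type is 1 or 2 by Lemma \ref{lem:exchange}. Inserting $e'$ into $S$ at $y$ gives a longer initial segment of $\partial_{G'}$ with no repeated vertex, and we iterate.
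\end{proof}

\begin{proposition}\label{prop:kernel}
A morphism of $\MCG$ or $\Pt$ lies in the kernel of $\widehat N$ if and only if it equals a composition of moves of types 1 and 2.
\end{proposition}

\begin{proof}
Such compositions lie in the kernel by Theorem \ref{thm:main}. For the converse, choosing a marking reduces us to a morphism $(G,f)\to(G',f')$ of $\Pt$ with $\beta_{G,f}=\beta_{G',f'}$. By Lemma \ref{lem:linear}, we may assume that $G$ and $G'$ are linear. Since $\omega_G=\omega_{G'}$, we have $G=G'$, so $f'=\varphi\circ f$ for some $\varphi$. Now $\varphi_*=\beta_{G',f'}\beta_{G,f}^{-1}$ is the identity. Hence $f'=f$ by (A), and the morphism is an identity by (B).
\end{proof}

\section{The image of $\widehat N$}\label{sec:image}

Call an element of $F_{2g}$ \emph{normal} if its reduced word contains each of the $4g$ letters $s_n^{\pm1}$ exactly once, with $s_1,\dots,s_{2g}$ occurring in this order and each $s_n$ before $s_n^{-1}$.

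\begin{proposition}\label{prop:image}
An isomorphism $\beta\colon F_{2g}\to\pi_1$ equals $\beta_{G,f}$ for some marked fatgraph if and only if $\beta^{-1}(\zeta)$ is normal. Consequently, $\alpha\in\Aut(F_{2g})$ is the value of $\widehat N$ on a morphism starting at $G$ if and only if $\alpha^{-1}(\omega_G)$ is normal.
\end{proposition}

\begin{proof}
The word $\omega_G$ is reduced as read, so it is normal by the definition of the generators.

Conversely, suppose that $\omega=\beta^{-1}(\zeta)$ is normal. Glue the sides of a polygon in pairs according to the word $\mb t\,\omega\,\bar{\mb t}$. This gives a closed oriented surface $Y$, in which the sides form a fatgraph $R$ with the single boundary cycle $\mb t\,\omega\,\bar{\mb t}$. It has a univalent root and, say, $d$ other vertices. We claim that $d=1$.

Identifying these $d$ vertices and collapsing the tail turns $Y$ into the presentation complex $K$ of $\langle s_1,\dots,s_{2g}\mid\omega\rangle$. Thus $K$ is homotopy equivalent to the wedge of $Y$ with $d-1$ circles. On the other hand, $\beta$ is induced by a homotopy equivalence from the 1-skeleton of $K$ to $\Sg$ taking $\omega$ to $\zeta$. So $K$ is also homotopy equivalent to the closed surface obtained by capping off $\Sg$, and the cup product on $H^1(K;\mathbb Q)$ is nondegenerate. A circle in a wedge contributes a nonzero class whose product with every class of degree one vanishes. Hence $d=1$.

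Therefore $R$ is a rose, and $R=R_G$ for a linear $G$. Normality says that the edge labelled $s_n$ is the $n$th generator, so $\omega_G=\omega$. For any marking $f$, the automorphism $\beta\beta_{G,f}^{-1}$ fixes $\zeta$. By (A) it is some $\varphi_*$, and $\beta=\beta_{G,\varphi\circ f}$.

The last assertion follows from (B) on applying the first to $\beta_{G,f}\circ\alpha$.
\end{proof}

Thus a basis of $\pi_1$ comes from a marked fatgraph, up to reordering and inverting its elements, exactly when the reduced word for $\zeta$ contains each element and each inverse once. This is the criterion of \cite{abp}. Here the necessary reordering and inversions are unique and are visible in that word: take each basis element in the position and with the sign of its first occurrence.

\begin{thebibliography}{99}

\bibitem{aldous}
D. Aldous,
{\it The random walk construction of uniform spanning trees and uniform labelled trees},
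SIAM J. Discrete Math. 3 (1990), 450--465.

\bibitem{abp}
J. E. Andersen, A. J. Bene, R. C. Penner,
{\it Groupoid extensions of mapping class representations for bordered surfaces},
Topology Appl. 156 (2009), 2713--2725; arXiv:0710.2651.

\bibitem{bene}
A. J. Bene,
{\it A chord diagrammatic presentation of the mapping class group of a once bordered surface},
Geom. Dedicata 144 (2010), 171--190; arXiv:0802.2747.

\bibitem{polygon}
A. J. Bene,
{\it A polygonal perspective of Nielsen reduction and the chord slide groupoid},
arXiv:1010.5275.

\bibitem{broder}
A. Broder,
{\it Generating random spanning trees},
Proc. 30th IEEE Symposium on Foundations of Computer Science (1989), 442--447.

\bibitem{cv}
M. Culler, K. Vogtmann,
{\it Moduli of graphs and automorphisms of free groups},
Invent. Math. 84 (1986), 91--119.

\bibitem{hatcher}
A. Hatcher,
{\it Algebraic Topology},
Cambridge University Press (2002).

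\bibitem{hoare}
A. H. M. Hoare,
{\it Coinitial graphs and Whitehead automorphisms},
Canad. J. Math. 31 (1979), 112--123.

\bibitem{kpt}
Y. Kuno, R. C. Penner, V. Turaev,
{\it Marked fatgraph complexes and surface automorphisms},
arXiv:1201.3808.

\bibitem{penner}
R. C. Penner,
{\it The decorated Teichm\"uller space of punctured surfaces},
Comm. Math. Phys. 113 (1987), 299--339.

\bibitem{penner04}
R. C. Penner,
{\it Decorated Teichm\"uller theory of bordered surfaces},
Comm. Anal. Geom. 12 (2004), 793--820.

\bibitem{wade}
R. D. Wade,
{\it Folding free-group automorphisms},
arXiv:1111.6794.

\bibitem{zvc}
H. Zieschang, E. Vogt, H.-D. Coldewey,
{\it Surfaces and Planar Discontinuous Groups},
Lecture Notes in Mathematics 835, Springer-Verlag (1980).

\end{thebibliography}

\end{document}
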